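\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[lem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\Lk}{Lk}

\begin{document}

\title[Twisting coloured knots]{Twisting Coloured Knots One Handle at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moskovich's theorem on knots coloured by a metabelian group $G=\C_m\ltimes A$ says that a single class in $\ext3A$, the $Y$--obstruction, decides whether two $S$--equivalent coloured knots are related by null-twists. We give a short proof, by induction on the handles of a thickened Seifert surface. The theorem holds in this form for parametrized surfaces. For knots the obstruction has to be reduced modulo a subgroup, which we determine. The same induction classifies $G$--coloured knots up to twist moves, for $A$ of any rank.
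\end{abstract}
\maketitle

\section{Introduction}

\subsection{Preamble}

A knot is \emph{$G$--coloured} if it carries a homomorphism $\rho$ of its group onto $G$. A full twist along an unknot in $\ker\rho$ preserves this structure, and such twists generate \emph{$\rho$--equivalence}. Twists along unknots which also have linking number zero with the knot are called \emph{null-twists}, and they lead to the finer relation of \emph{$\bar\rho$--equivalence}.

Moskovich \cite{Mos} studied these relations for metabelian groups $G=\C_m\ltimes A$. Two $S$--equivalent coloured knots differ by surgery on $Y$--claspers in the complement of a Seifert surface, and the colours of the leaves define an element of $\ext3A$, the \emph{$Y$--obstruction}. His main theorem \cite[Theorem 1]{Mos} asserts that its vanishing is necessary and sufficient for $\bar\rho$--equivalence.

We give a short proof of this theorem (Theorem \ref{T:main}), with one correction. Sufficiency holds exactly as stated. Necessity holds as stated for parametrized Seifert surfaces, but for knots it is false, because the element of $\ext3A$ depends on the choice of surface (Example \ref{Ex:counter}). We show that the knots are $\bar\rho$--equivalent precisely when the obstruction vanishes in $H_3(A)/(t-1)H_3(A)$, where $t$ generates $\C_m$. The correction has no effect when $A$ has rank at most two.

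In \cite{Mos} coloured knots are also classified for some groups of small rank. Our method gives the classification in every rank: the $\rho$--equivalence classes correspond to the elements of $H_3(G)/H_3(\C_m)$ (Theorem \ref{T:class}). This recovers the known answers for dihedral groups and for $A_4$, and corrects the count for other metacyclic groups.

\subsection{Technical summary}

Thicken a Seifert surface to a handlebody. The exteriors of two embeddings of this handlebody glue to a closed $A$--coloured $3$--manifold, whose class $\delta\in H_3(A)$ is unchanged by null-twists. For $S$--equivalent knots, $\delta$ is the $Y$--obstruction.

Suppose that $\delta=0$. Choose handles which put the colouring into Smith normal form. By induction, null-twists make the two embeddings agree except on the last handle. The two positions of that handle then differ by an element $w$ of the fundamental group $\pi$ of the complement of the others. The equation $\delta=0$ says that $w\in[R,\pi]$, where $R$ is the kernel of the colouring, and each generator of $[R,\pi]$ is realized by a pair of null-twists.

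To pass from surfaces to knots, we observe that a Seifert surface can be pushed across a region of its complement, and that this multiplies the colours in the region by $t$.

\subsection{Comparison with the literature}

The only earlier proof that we know is the one in \cite[Section 5]{Mos}. It shortens the colours of bands by stabilizations and slides, gathers null-twists together, and then adds and cancels coloured claspers by Habiro's calculus. The induction above replaces all of these steps. We need only two standard descriptions of a single $Y$--clasper, and we use no result of \cite{Mos}.

Several of our ingredients come from earlier work. Classes in $H_3$ were used to study surgery equivalence by Cochran, Gerges and Orr \cite{CGO}, and for coloured knots by Litherland and Wallace \cite{LW} and in \cite[Section 4]{Mos}. The last two papers obtain twists from a $4$--dimensional bordism and Kirby's Theorem, neither of which is needed here. Glued exteriors detect triple linking in \cite{DNOP}, and our computation of $\delta$ for a clasper is that of Massuyeau \cite[Section 3.2]{Mas}.

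Proposition \ref{P:main} is a coloured version, for handlebodies, of Levine's theorem that triple linking numbers classify algebraically split links up to surgery equivalence \cite{Lev}. Reading one component as a word in the complement of the others goes back to Milnor \cite{Mil}, and the pair of twists in Lemma \ref{L:move} is the annulus twist \cite{Oso}. Kjuchukova and Orr \cite{KO} have recently used a related homotopy class to decide when a colouring extends over the exterior of a surface in $B^4$.

\subsection{Contents of this paper}

Section \ref{S:prelim} fixes conventions. Section \ref{S:Y} states Theorem \ref{T:main} and proves it for surfaces, and Section \ref{S:knots} proves it for knots. Sections \ref{S:class} and \ref{S:small} contain the applications to classification, and Section \ref{S:questions} lists some questions.

\section{Preliminaries}\label{S:prelim}

Manifolds are smooth and oriented. Homology has integer coefficients, and $[\alpha,\beta]=\alpha\beta\alpha^{-1}\beta^{-1}$. The exterior in $S^3$ of a knot, surface or handlebody is denoted $E(\cdot)$.

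\subsection{Coloured knots}

Fix $G=\C_m\ltimes A$, where $A$ is a finitely generated abelian group and $\C_m=\langle t\mid t^m\rangle$ with $m\geq0$. We also write $t$ for the conjugation action of $t$ on $A$ and on its homology. A \emph{$G$--coloured knot} $(K,\rho)$ is an oriented knot with an epimorphism $\rho\colon\pi_1E(K)\to G$ which sends a chosen meridian $\mu$ to $t$. We assume that one exists. Then $t$ normally generates $G$, so $t-1$ is surjective on $A$, and is therefore an automorphism of $A$. The preferred longitude lies in the second derived subgroup of the knot group, so its colour is trivial.

Let $\tilde G=\C_0\ltimes A$, with projection $p\colon\tilde G\to G$. Linking number with $K$ determines a lift of $\rho$ to a $\tilde G$--colouring $\hat\rho$.

A \emph{twist} is $\pm1$--surgery on an unknot $U\subset S^3$. It is a \emph{twist move} on $(K,\rho)$ if $U\subset E(K)$ and $\rho(U)=1$, and it is a \emph{null-twist} if moreover $\Lk(U,K)=0$, that is, if $\hat\rho(U)=1$. Twist moves and ambient isotopy generate \emph{$\rho$--equivalence}.

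\subsection{Coloured Seifert surfaces}

For a Seifert surface $F$ of $K$, the colouring restricts to a homomorphism $v\colon H_1(E(F))\to A$. This determines $\rho$, because $\mu$ and $\pi_1E(F)$ generate the knot group. The relation of \emph{$\bar\rho$--equivalence} is generated by null-twists and by \emph{tube equivalence}, which relates two coloured knots if they have coloured Seifert surfaces that agree up to ambient isotopy and addition or removal of tubes.

\begin{lem}\label{L:onto}
The homomorphism $v$ is onto.
\end{lem}

\begin{proof}
Let $B$ be its image. The push-off maps $\tau^\pm\colon H_1(F)\to H_1(E(F))$ satisfy $v\tau^+=t\,v\tau^-$, for the appropriate naming of the sides of $F$, and $\tau^+-\tau^-$ is an isomorphism. Hence $B\subseteq(t-1)B$ and $B\subseteq(1-t^{-1})B$. Both inclusions are equalities, because $t-1$ and $1-t^{-1}$ are automorphisms and ascending chains of subgroups of $A$ terminate. So $tB=B$. As $t$ and $B$ generate $G$, we have $B=A$.
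\end{proof}

\subsection{Fundamental classes}

A \emph{$\Gamma$--colouring} of a connected manifold is any homomorphism from its fundamental group to the group $\Gamma$. A closed $\Gamma$--coloured $3$--manifold $M$ maps to $B\Gamma$ and so defines a class $[M]\in H_3(\Gamma)$, which is unchanged by conjugating the colouring. If $-X$, $V$ and $V'$ have the same connected boundary, and their colourings agree on it, then
\begin{equation}\label{E:paste}
[X\cup V']-[X\cup V]=[V'\cup-V].
\end{equation}
Indeed, if we extend one map of the common boundary to $B\Gamma$ over each of the three pieces, this is an identity between cycles. In particular, surgery on a knot of trivial colour does not change $[M]$.

The Pontryagin product $\ext3A\to H_3(A)$ sends $a\wedge b\wedge c$ to the class of the $3$--torus whose circles are coloured $a,b,c$. It is injective \cite[Theorem V.6.4]{Bro}, and we regard it as an inclusion.

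\subsection{$Y$--claspers}

Surgery on a $Y$--clasper $C$ replaces its regular neighbourhood $V$, a handlebody of genus three, by another handlebody $V_C$. We use two standard facts.
\begin{itemize}
\item[(Y1)] The maps from $H_1(\partial V)$ to $H_1(V)$ and to $H_1(V_C)$ have the same kernel, so abelian colourings and linking numbers outside $V$ are preserved. The manifold $V_C\cup-V$ is a $3$--torus, and the three leaves form an oriented basis of its first homology. See \cite{Mat} and \cite[Sections 2.2 and 3.2]{Mas}.
\item[(Y2)] Band-summing a strand with the boundary of a genus one surface $S$ is the effect of surgery on a $Y$--clasper near $S$. One leaf is a meridian of the strand, and the other two follow a symplectic pair of curves on $S$. See \cite[Section 2]{Hab} or \cite[Lemma 4.4]{AL}.
\end{itemize}
These express the facts that zero surgery on the Borromean rings is the $3$--torus, and that each ring is the commutator of the meridians of the other two.

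For a set $C$ of disjoint $Y$--claspers whose leaves have colours $(a_i,b_i,c_i)\in A^3$, put
\[
\Phi(C)=\sum_i a_i\wedge b_i\wedge c_i\in\ext3A.
\]

\section{The $Y$--obstruction}\label{S:Y}

\subsection{Result statement}

Let $(K_1,\rho_1)$ and $(K_2,\rho_2)$ be $G$--coloured knots. Their $Y$--obstruction is defined in \cite[Section 5.5]{Mos} to be $\Phi(C)$, where $C$ is a set of $Y$--claspers in the exterior of a Seifert surface $F_1$ of $K_1$, surgery on which turns $(K_1,\rho_1)$ into $(K_2,\rho_2)$. The hypothesis of $S$--equivalence serves only to supply $F_1$ and $C$, by the theorem of Naik and Stanford \cite{NS}, so that the obstruction is defined.

\begin{thm}\label{T:main}
Let $(K_1,\rho_1)$ and $(K_2,\rho_2)$ be $S$--equivalent $G$--coloured knots. Choose any $F_1$ and $C$ as above, and let $F_2$ be the image of $F_1$ under the surgery.
\begin{itemize}
\item[(a)] $\Phi(C)=0$ in $\ext3A$ if and only if the parametrized surfaces $F_1$ and $F_2$ are related by isotopy and by null-twists in the exterior of the surface. In this case the two knots are $\bar\rho$--equivalent.
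\item[(b)] The image of $\Phi(C)$ in $H_3(A)/(t-1)H_3(A)$ depends only on the two coloured knots. They are $\bar\rho$--equivalent if and only if it vanishes.
\end{itemize}
\end{thm}

If $A$ is generated by two elements then $\ext3A=0$, and (a) shows that $S$--equivalent knots are $\bar\rho$--equivalent.

\subsection{Coloured handlebodies}\label{SS:handle}

In Sections \ref{SS:handle}--\ref{SS:induction}, $A$ may be any finitely generated abelian group. Let $N$ be a handlebody of genus $n$, put $H=\mathrm{Hom}(H_1(N),\Z)$, and fix an epimorphism $v\colon H\to A$. For an orientation-preserving embedding $e\colon N\to S^3$, linking numbers identify $H_1(E(e))$ with $H$, so $v$ colours $E(e)$. A \emph{null-twist} of $e$ is a twist along an unknot $U\subset E(e)$ with $v[U]=0$. Write $e\sim e'$ if $e$ and $e'$ are related by isotopy and null-twists.

Call $e$ and $e'$ \emph{compatible} if they induce the same colouring of $\partial N$, and in that case put
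\[
\delta(e,e')=[E(e')\cup_{\partial N}-E(e)]\in H_3(A).
\]
By \eqref{E:paste}, $\delta(e,e'')=\delta(e,e')+\delta(e',e'')$.

For disjoint cycles $x,y$ in $N$, the difference
\[
D(x,y)=\Lk(e'x,e'y)-\Lk(ex,ey)
\]
vanishes if $x$ or $y$ bounds in $N$. So $D$ is a symmetric bilinear form on $H_1(N)$. If $D=0$ we say that $e$ and $e'$ have \emph{the same linking numbers}. They then induce the same map $H_1(\partial N)\to H$, so they are compatible.

\begin{lem}\label{L:delta}
If $e\sim e'$, then $e$ and $e'$ are compatible and $\delta(e,e')=0$. If $e'$ is obtained from $e$ by surgery on a set $C$ of $Y$--claspers in $E(e)$, then they have the same linking numbers and $\delta(e,e')=\Phi(C)$.
\end{lem}

\begin{proof}
A $\pm1$--surgery on $U$ changes $\Lk(x,y)$ by $\mp\Lk(x,U)\Lk(y,U)$. So the class in $H$ of a curve in the exterior changes by a multiple of $[U]$, and a null-twist does not change its colour. Now apply \eqref{E:paste} to a tubular neighbourhood of $U$. The second assertion follows from \eqref{E:paste} and (Y1).
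\end{proof}

Sliding, permuting and reversing handles realizes every change of basis of $H_1(N)$. By the Smith normal form we may therefore choose handles of $N$, with core loops $x_1,\dots,x_n$ and dual basis $\xi_1,\dots,\xi_n$ of $H$, so that
\begin{equation}\label{E:smith}
\ker v=\langle d_1\xi_1,\dots,d_n\xi_n\rangle,\qquad d_1\mid d_2\mid\dots\mid d_n.
\end{equation}
The values $d_i=1$ and $d_i=0$ are allowed. The class $\xi_i$ is represented by a meridian of the $i$th handle.

Let $h$ be the last handle, let $N^-$ be $N$ with $h$ removed, and put $a=v(\xi_n)$. Then $A=A^-\oplus\langle a\rangle$, where $A^-$ is generated by $v(\xi_1),\dots,v(\xi_{n-1})$. We colour exteriors of $N^-$ by $A^-$, giving the remaining meridians their old colours. Since $a$ generates a copy of $\Z/d_n$ and $d_nA^-=0$, we have
\[
\ext3A=\ext3A^-\oplus\bigl(\ext2A^-\otimes\langle a\rangle\bigr)\cong\ext3A^-\oplus\ext2A^-.
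\]
In particular,
\begin{equation}\label{E:inj}
\ext2A^-\longrightarrow\ext3A,\quad u\mapsto u\wedge a,\quad\text{is injective.}
\end{equation}

\subsection{Moving the last handle}\label{SS:last}

Suppose that $e$ and $e'$ have the same linking numbers and agree on $N^-$. Let $X$ be the exterior of $e(N^-)$. The images of the core of $h$ are arcs $\gamma$ and $\gamma'$ in $X$ with the same endpoints. Base $\pi=\pi_1X$ at their initial point, and put $w=\gamma'\gamma^{-1}\in\pi$. The linking number of $w$ with $x_i$ is $D(x_n,x_i)=0$ for $i<n$, so $w\in[\pi,\pi]$. Write $\bar\alpha\in A^-$ for the colour of $\alpha\in\pi$, and let $R\subseteq\pi$ be the kernel of this colouring.

\begin{lem}\label{L:move}
If $w\in[R,\pi]$, then $e\sim e'$.
\end{lem}

\begin{proof}
A crossing change of $\gamma$ with itself is a twist along a small circle around two oppositely directed strands. That circle is zero in $H$, so this is a null-twist which preserves linking numbers. We may therefore change $\gamma$ by any homotopy in $X$ relative to its endpoints. If $w=1$ we can reach $\gamma=\gamma'$. The two embeddings of $h$ then differ by $D(x_n,x_n)=0$ full twists, so they are isotopic.

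It remains to replace $\gamma$ by $[z,\beta]\gamma$, for $z\in R$ and $\beta\in\pi$, without changing $e|_{N^-}$ or the linking numbers. Represent $z$ by a knot in $X$ joined to the basepoint by a path, and make it unknotted in $S^3$ by crossing changes. Let $T$ be its tubular neighbourhood, and let $U_+,U_-\subset T$ be two parallel copies of it which form an unlink. Give $U_\pm$ the framing $\pm1$.

Sliding $U_-$ over $U_+$ turns it into a zero-framed meridian of $U_+$, and such a pair cancels. So surgery on $U_+\cup U_-$ gives back $T$, relative to its boundary, and hence gives back $X$. The surgery relation makes a suitably oriented meridian $\nu$ of $U_+$ homotopic to a longitude of $T$. Thus $\nu$, based along the same path as $z$, represents $1\in\pi$ before the surgery and $z$ after it.

Homotope $\gamma$ so that, in the complement of $U_+\cup U_-$, it reads
\[
\nu\,\beta\,\nu^{-1}\beta^{-1}\gamma_0,
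\]
where $\beta$ and $\gamma_0$ miss $T$ and $\gamma_0$ is homotopic to $\gamma$ in $X$. By winding $\gamma_0$ around meridians of $T$, arrange that $\Lk(U_\pm,x_n)=0$. Then $U_+$ and $U_-$ have the same class in $H$, and their colour is $\bar z=0$. So the surgery consists of two null-twists, whose effects on linking numbers cancel. It turns $\gamma$ into $z\beta z^{-1}\beta^{-1}\gamma_0$, as required.
\end{proof}

\begin{lem}\label{L:formula}
If $w=\prod_i[\alpha_i,\beta_i]$, then $\delta(e,e')=\pm\bigl(\sum_i\bar\alpha_i\wedge\bar\beta_i\bigr)\wedge a$.
\end{lem}

\begin{proof}
Thicken loops representing $\alpha_i$ and $\beta_i$ to a genus one surface. By (Y2), multiplying $\gamma$ by $[\alpha_i,\beta_i]$ is the effect of a clasper whose leaves are $\alpha_i$, $\beta_i$ and a meridian of $h$. The first two leaves have colours $\bar\alpha_i$ and $\bar\beta_i$ modulo $a$, and the third has colour $a$. By Lemma \ref{L:delta} this clasper contributes $\pm\bar\alpha_i\wedge\bar\beta_i\wedge a$ to $\delta$. The sign does not depend on $i$, because we use the same local model each time. The resulting embedding $e''$ agrees with $e'$ on $N^-$, has the same linking numbers, and has last core homotopic to $\gamma'$. So $e''\sim e'$ by Lemma \ref{L:move}, and $\delta(e'',e')=0$.
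\end{proof}

\subsection{The induction}\label{SS:induction}

\begin{prop}\label{P:main}
If $e$ and $e'$ have the same linking numbers and $\delta(e,e')=0$, then $e\sim e'$.
\end{prop}

\begin{proof}
We use induction on $n$. For $n=0$, any two orientation-preserving embeddings of a ball are isotopic.

Let $n>0$. The exteriors of $e|_{N^-}$ and $e'|_{N^-}$ are obtained from those of $e$ and $e'$ by adding the same piece $h$, which cancels in the cycle defining $\delta$. So $\delta(e|_{N^-},e'|_{N^-})$ is the image of $\delta(e,e')$ under the projection $A\to A^-$, and it vanishes. By induction $e|_{N^-}\sim e'|_{N^-}$.

Perform the same twists on $e$, first isotoping each twisting circle in the exterior of $N^-$ so that it misses $h$ and has linking number zero with $x_n$. They are then null-twists of $e$. They do not change any linking number with $x_n$, and at the end the linking numbers within $N^-$ are those of $e'$. So the hypotheses still hold, and we may assume that $e=e'$ on $N^-$.

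Now write $w=\prod_i[\alpha_i,\beta_i]$ as in Section \ref{SS:last}. By Lemma \ref{L:formula} and \eqref{E:inj}, we have $\sum_i\bar\alpha_i\wedge\bar\beta_i=0$ in $\ext2A^-$. The group $\pi/[R,\pi]$ is a central extension of the abelian group $A^-$, so $\bar\alpha\wedge\bar\beta\mapsto[\alpha,\beta]$ defines a homomorphism $\ext2A^-\to\pi/[R,\pi]$. Hence $w\in[R,\pi]$, and Lemma \ref{L:move} gives $e\sim e'$.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}(a)}

Thicken the parametrized surfaces $F_1$ and $F_2$ to embeddings $e$ and $e'$ of one handlebody $N$. Its meridians have the same colours under $\rho_1$ and $\rho_2$, so both exteriors are coloured by the same map $v\colon H\to A$, which is onto by Lemma \ref{L:onto}. By Lemma \ref{L:delta}, $e$ and $e'$ have the same linking numbers and $\delta(e,e')=\Phi(C)$. By Lemma \ref{L:delta} and Proposition \ref{P:main}, this vanishes if and only if $e\sim e'$. Null-twists of $e$ are null-twists of the knot, and isotopies of $e$ are tube equivalences, so $e\sim e'$ implies $\bar\rho$--equivalence. \qed

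\section{Changing the Seifert surface}\label{S:knots}

In this section we prove Theorem \ref{T:main}(b). From now on we identify a parametrized Seifert surface with its thickening.

\subsection{Swallowing a handlebody}\label{SS:swallow}

Let $V$ be a handlebody in the interior of $E(F)$. Joining $F$ to $\partial V$ by a thin tube gives a second Seifert surface $F^V$ for the same knot. We say that $F^V$ \emph{swallows} $V$.

The colour of a curve is read along a path from the basepoint which misses the Seifert surface. For a curve outside $V$ and the tube, one path serves for both surfaces. For a curve inside $V$, the old path crosses $F^V$ algebraically once. The old and new paths therefore differ by a loop with colour in $t^{\pm1}A$, and the colour of the curve is multiplied by $t^{\pm1}$. The sign depends on the side of $F$ to which the tube is attached. We choose the side so that \emph{swallowing multiplies the colours inside $V$ by $t$}.

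\begin{example}\label{Ex:counter}
Let $m=2$ and $A=(\Z/3)^3$, with $t=-1$. Colour the connected sum of three trefoils by the three summands of $A$. Its standard Seifert surface $F$ has bands whose colours $a,b,c$ form a basis of $A$. Let $C$ consist of two disjoint $Y$--claspers $C_1$ and $C_2$, whose leaves are meridians of these bands, coloured $(a,b,c)$ and $(-a,b,c)$ respectively. With respect to $F$ we have $\Phi(C)=0$, so surgery on $C$ gives a $\bar\rho$--equivalent knot. With respect to a surface which swallows a neighbourhood of $C_1$, the same claspers give
\[
\Phi(C)=-2\,a\wedge b\wedge c\neq0.
\]
Thus the reduction in Theorem \ref{T:main}(b) cannot be omitted. The stabilization argument of \cite[Section 5.5]{Mos} does not cover tubes which enclose a clasper.
\end{example}

\subsection{Adjusting linking numbers}

\begin{prop}\label{P:general}
If $e$ and $e'$ are compatible and $\delta(e,e')=0$, then $e\sim e'$.
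\end{prop}

\begin{proof}
Choose handles as in \eqref{E:smith}, and put $D_{ij}=D(x_i,x_j)$. Compatibility says that $D(\cdot,x_j)=\sum_iD_{ij}\xi_i$ lies in $\ker v$. So $D_{ij}$ is divisible by $d_i$, and by symmetry also by $d_j$. We claim that it is divisible by $d_id_j$.

We may assume that $d_j\neq0$. Let $\chi\in H^1(A;\Z/d_j)$ be the $j$th coordinate, and let $b\in H^2(A;\Z)$ be its Bockstein. On $E(e)$ and on $E(e')$ the class $\chi$ has the integral lift $\Lk(\cdot,x_j)$, and the two lifts differ on $\partial N$ by $D(\cdot,x_j)$. So the pullback of $b$ to $E(e')\cup-E(e)$ is, up to sign, the Mayer--Vietoris coboundary of $D(\cdot,x_j)/d_j\in H^1(\partial N)$. Its Poincar\'e dual is the sum of the meridians with coefficients $D_{ij}/d_j$, again up to an overall sign. Therefore
\[
0=b\cap\delta(e,e')=\pm\sum_i\frac{D_{ij}}{d_j}\,v(\xi_i)\in H_1(A)=A,
\]
which proves the claim.

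It follows that $D$ is an integer combination of forms $u\otimes u$, where $u=d_i\xi_i$ or $u=d_i\xi_i+d_j\xi_j$. Each such $u$ is represented by an unknot of colour zero, and a twist along it changes linking numbers by $\pm u\otimes u$. After null-twists, Proposition \ref{P:main} therefore applies.
\end{proof}

\subsection{Realizing homology classes}

Let $E$ be the exterior of a handlebody $N\subset S^3$, with a surjective $\Gamma$--colouring. A \emph{modification of class $\eta\in H_3(\Gamma)$} replaces a handlebody $V$ in the interior of $E$ by a coloured manifold $V'$ with the same coloured boundary, in such a way that $[V'\cup-V]=\eta$ and the ambient manifold remains $S^3$. The new colouring is still surjective, because loops in $E$ can be pushed off $V$.

\begin{lem}\label{L:realize}
Any finite list of classes in $H_3(\Gamma)$ is realized by disjoint modifications, any subset of which may be performed simultaneously.
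\end{lem}

\begin{proof}
Oriented bordism agrees with homology in degrees at most three \cite{CF}, so a class $\eta$ is represented by a closed connected coloured $3$--manifold $P$. By the Lickorish--Wallace Theorem \cite{Lic}, surgery on some framed link $L\subset P$ gives $S^3$. Form the connected sum with $P$ in a small ball $B_0\subset E$.

The group $\pi_1E$ is generated by lassos around the handles of $N$, and it maps onto $\Gamma$. So by pushing fingers of $L$ along such lassos, and across the handles, we can give each component of $L$ the trivial colour. Perform surgery on the resulting link. All of this takes place in a regular neighbourhood $V$ of $B_0$ and the lassos, and $[V'\cup-V]=[P]=\eta$ by \eqref{E:paste}.

Adding to $V$ neighbourhoods of the discs spanning the lassos gives a ball $B\subset S^3$. In $B\#P$ the finger moves are an isotopy of $L$, so the modification turns $B$ into a ball again. The balls for different classes may be chosen disjoint.
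\end{proof}

\subsection{Proof of Theorem \ref{T:main}(b)}

The colouring $\hat\rho$ extends over the manifold obtained by zero surgery on $K$. Let
\[
\hat\omega(K,\rho)\in H_3(\tilde G)
\]
be the class of this manifold. It is invariant under isotopy. A null-twist is a surgery on a curve of trivial colour which preserves the zero framing of $K$. So $\hat\omega$ is an invariant of $\bar\rho$--equivalence.

Since $B\tilde G$ is the mapping torus of $t$ acting on $BA$, there is an exact Wang sequence
\begin{equation}\label{E:wang}
H_3(A)\xrightarrow{\ t-1\ }H_3(A)\xrightarrow{\ i_*\ }H_3(\tilde G)\xrightarrow{\ \partial\ }H_2(A).
\end{equation}
Let $F_1$ and $F_2$ be compatible parametrized Seifert surfaces for $(K_1,\rho_1)$ and $(K_2,\rho_2)$. The two zero surgeries are $X\cup E(F_1)$ and $X\cup E(F_2)$, where $X$ is the thickened surface, surgered along the knot. The two colourings of $X$ agree, because $\pi_1X$ is generated by $\mu$ and $\pi_1\partial X$. By \eqref{E:paste},
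\begin{equation}\label{E:omega}
\hat\omega(K_2,\rho_2)-\hat\omega(K_1,\rho_1)=i_*\delta(F_1,F_2).
\end{equation}
So the class of $\delta(F_1,F_2)$ modulo $(t-1)H_3(A)$ depends only on the coloured knots. In the setting of Theorem \ref{T:main} we have $\delta(F_1,F_2)=\Phi(C)$, and the following proposition completes the proof.

\begin{prop}\label{P:knots}
Coloured knots with compatible Seifert surfaces $F_1$ and $F_2$ are $\bar\rho$--equivalent if and only if $\delta(F_1,F_2)\in(t-1)H_3(A)$.
\end{prop}

\begin{proof}
Necessity follows from \eqref{E:wang} and \eqref{E:omega}. Conversely, let $\delta(F_1,F_2)=t\eta-\eta$. Choose disjoint modifications $Z_0$, $Z_1$, $Z_2$ in $E(F_1)$ of classes
\[
t\eta-\eta,\qquad\eta,\qquad-\eta.
\]
Let $J$ be the coloured knot obtained from $K_1$ by $Z_0$, and let $J'$ be the one obtained by $Z_1$ and $Z_2$ together. By \eqref{E:paste} a modification changes $\delta$ by its class. So Proposition \ref{P:general} shows that $J$ is $\bar\rho$--equivalent to $K_2$, and that $J'$ is $\bar\rho$--equivalent to $K_1$.

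Now let $F_1$ swallow a neighbourhood of the handlebody in which $Z_1$ takes place. With respect to the new surface the three classes are
\[
t\eta-\eta,\qquad t\eta,\qquad-\eta.
\]
The first is the sum of the other two, so Proposition \ref{P:general} shows that $J$ is $\bar\rho$--equivalent to $J'$.
\end{proof}

\section{Classification of coloured knots}\label{S:class}

\subsection{Result statement}

Since $\C_m$ is a retract of $G$, the group $H_3(\C_m)$ is a subgroup of $H_3(G)$. Let $\omega(K,\rho)$ be the class of $p_*\hat\omega(K,\rho)$ in the quotient.

\begin{thm}\label{T:class}\hfill
\begin{itemize}
\item[(a)] The invariant $\hat\omega$ is a bijection from the set of $\bar\rho$--equivalence classes of $G$--coloured knots to $H_3(\tilde G)$.
\item[(b)] The invariant $\omega$ is a bijection from the set of $\rho$--equivalence classes of $G$--coloured knots to $H_3(G)/H_3(\C_m)$.
\end{itemize}
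\end{thm}

In particular, allowing all ambient isotopies in the definition of $\bar\rho$--equivalence does not change the relation, although the two versions are treated as distinct in \cite{Mos}.

\subsection{$\bar\rho$--equivalence}

Apply Lemma \ref{L:realize} to a tubular neighbourhood of a coloured knot, with $\Gamma=\tilde G$. After a modification of class $\eta$ the old longitude still has trivial colour in $\tilde G$, so it is still the preferred longitude. Hence $\hat\omega$ changes by $\eta$, and $\hat\omega$ is onto.

Suppose that $\hat\omega(K_1,\rho_1)=\hat\omega(K_2,\rho_2)$. By \eqref{E:wang}, \eqref{E:omega} and Proposition \ref{P:knots}, it suffices to find compatible Seifert surfaces. Start with any Seifert surfaces $F_1$ and $F_2$, and colour each of them by its positive push-off. The map $\partial$ in \eqref{E:wang} is intersection with a fibre of the mapping torus, so $\partial\hat\omega(K_i,\rho_i)$ is the class of $F_i$ capped by a disc. The two capped surfaces are therefore bordant over $BA$. Removing from a connected bordism a neighbourhood of an arc between the caps gives an $A$--coloured cobordism from $F_1$ to $F_2$, relative to the boundary.

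A Heegaard surface $\Sigma$ splits this cobordism into pieces $Q_1$ and $Q_2$, where $Q_i$ is $F_i\times[0,1]$ with $1$--handles attached. Embed $Q_i$ in $S^3$ on the positive side of $F_i$. By Lemma \ref{L:onto} we can route its $1$--handles so that the embedding respects colours. Then $\Sigma$ becomes a parametrized Seifert surface for each knot, and positive push-offs of its curves have the same colours in the two cases. So do negative push-offs, since $v\tau^+=t\,v\tau^-$. The push-offs generate $H_1(\partial N)$, so the two surfaces are compatible. This proves (a). \qed

\subsection{$\rho$--equivalence}

For $m=0$ every twist move is a null-twist, and (b) follows from (a). Let $m>0$.

A twist move from $K$ to $K'$ turns zero surgery on $K$ into some integral surgery on $K'$, without changing the class in $H_3(G)$. By \eqref{E:paste}, this class differs from that of zero surgery on $K'$ by the class of a union of two solid tori coloured in $\C_m$. So $\omega$ is invariant under $\rho$--equivalence.

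The kernel $\langle t^m\rangle$ of $p$ is central, so there is an exact Gysin sequence
\[
H_2(G)\longrightarrow H_3(\tilde G)\xrightarrow{\ p_*\ }H_3(G)\longrightarrow H_1(G).
\]
By comparison with the Gysin sequence of $\C_0\to\C_m$, the last map restricts to an isomorphism $H_3(\C_m)\to H_1(G)$. Thus $H_3(G)=\operatorname{im}p_*\oplus H_3(\C_m)$. It follows that $\omega$ is onto, and that two knots have the same $\omega$ exactly when their invariants $\hat\omega$ differ by an element of $\ker p_*$.

Because $t-1$ is invertible on $A$, all groups $H_k(\C_m;A)$ vanish. Also $H_2(\C_m)=0$, so the Lyndon--Hochschild--Serre spectral sequence shows that $H_2(A)=\ext2A$ maps onto $H_2(G)$. Hence every element of $\ker p_*$ is a sum of classes of $3$--tori coloured $(a,b,t^m)$, with $a,b\in A$. By (a), it remains to add such a class to $\hat\omega(K,\rho)$ by twist moves.

Choose a bouquet of three loops in $E(K)$ with $\hat\rho$--colours $a,b,t^m$, and make it a standard planar bouquet in $S^3$ by changing crossings between its edges. Its regular neighbourhood $V$ is also that of a standard $Y$--clasper with these leaves. By (Y1) and \eqref{E:paste}, surgery on the clasper changes $\hat\omega$ by the required class. On the other hand, $V$ is the exterior of a handlebody $N\supset K$, and $\rho$ colours $V$ by the abelian group $\langle a,b\rangle$. For this colouring, the surgery re-embeds $N$ with $\delta=a\wedge b\wedge0=0$. By Proposition \ref{P:main} the re-embedding is achieved by twists along unknots in $\ker\rho$. This proves (b). \qed

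\section{Groups of small rank}\label{S:small}

We evaluate Theorem \ref{T:class} on groups from the families in \cite[Sections 7 and 8]{Mos}. Here $m>0$.

\begin{cor}\label{C:count}
The number of $\rho$--equivalence classes of $G$--coloured knots is:
\begin{enumerate}
\item $\gcd(n,\xi+1)$, if $A=\Z/n$ and $t$ acts by $\xi$.
\item $\gcd(n_1,\xi_1+1)\gcd(n_2,\xi_2+1)\gcd(n_1,n_2,\xi_1\xi_2-1)$, if $A=\Z/n_1\oplus\Z/n_2$, $t$ acts diagonally by $(\xi_1,\xi_2)$, and $\gcd(m,n_1,n_2)=1$.
\item $n$, if $m=3$ and $A=(\Z/n)[t]/(t^2+t+1)$.
\end{enumerate}
For $G=A_4$, which is the case $n=2$ of \textup{(3)}, the two classes are represented by the trefoil and the figure-eight knot.
\end{cor}

\begin{proof}
Consider the spectral sequence with $E^2_{k,l}=H_k(\C_m;H_l(A))$. The row $l=0$ splits off, and the row $l=1$ vanishes. The row $l=2$ vanishes for $k>0$, because in each case the order of $\ext2A$ is prime to $m$. (In (3), invertibility of $t-1$ forces $3\nmid n$.) Hence
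\[
H_3(G)/H_3(\C_m)\cong H_3(A)/(t-1)H_3(A).
\]
In (1), $t$ acts on $H_3(A)=\Z/n$ by $\xi^2$, and $\xi-1$ is a unit. In (2), the K\"unneth formula gives two such summands and a third summand $\mathrm{Tor}(\Z/n_1,\Z/n_2)$, on which $t$ acts by $\xi_1\xi_2$.

In (3), $H_3(A)\cong(\Z/n)^3$. The lens spaces $L(n,1)$ with generator coloured $1$, $t$ and $t^2$ form a basis. To see this, let $x,y\in H^1(A;\Z/n)$ be dual to $1,t$, and let $b$ be the Bockstein. The classes $x\,b(x)$, $y\,b(y)$, $x\,b(y)$ take the values $(1,0,0)$, $(0,1,0)$ and $(1,1,1)$ on the three lens spaces, up to a common sign. As $t$ permutes this basis cyclically, the quotient is $\Z/n$, generated by any one of the three.

Finally, inserting two full twists in a band turns the standard Seifert surface of a trefoil into that of the figure-eight knot. This is $\pm\frac12$--surgery on a meridian of the band. For $G=A_4$ that meridian has a colour of order two, by Lemma \ref{L:onto}, so the colouring extends over the surgery. By \eqref{E:paste}, $\omega$ changes by one of the three classes $[L(2,1)]$, which is not zero.
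\end{proof}

For dihedral groups, (1) gives the $n$ classes of Kricker and Moskovich \cite{KM}, and the result for $A_4$ agrees with \cite[Theorem 5]{Mos}. The lower bounds in \cite[Theorems 2 and 3]{Mos} are too large in general. For $m=4$, $n=5$ and $\xi=2$, for instance, there is one class where five are claimed. The invariant used there to separate them is the self-linking of a character of the cyclic branched cover. Since deck transformations preserve the linking form, this number is annihilated by $\xi^2-1$, and in the example it is always zero.

\section{Additional questions}\label{S:questions}

\begin{enumerate}
\item How many twist moves are needed to relate two equivalent coloured knots, in terms of their crossing numbers?
\item Which elements of $H_3(G)/H_3(\C_m)$ are represented by coloured knots of a given genus?
\item Is there an analogue of the induction in Proposition \ref{P:main} for handlebodies whose exteriors are coloured by a nilpotent group?
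\end{enumerate}

\end{document}
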